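\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}

\begin{document}

\title[The squared antipode via the regular representation]{Eigenvalues of the squared antipode via the regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Etingof's formula for the characteristic polynomial of the squared antipode of the weak Hopf algebra attached to a fusion category and a module category. We apply the regular representation of their Morita context to one equation and evaluate the result on an identity morphism. This diagonalizes the squared antipode directly, without module traces, matched pivotal structures or an auxiliary weak Hopf algebra. We also correct a transposition of two indices in the original statement.
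\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a fusion category over an algebraically closed field $\kk$ of characteristic zero, with simple objects $X_r$, $r\in J$. Let $\M$ be an indecomposable semisimple $\C$-module category, with simple objects $M_i$, $i\in I$. The endomorphisms of the functor $X\mapsto\oplus_{i,j}\Hom(M_j,X\otimes M_i)$ form a semisimple weak Hopf algebra $H$. We are interested in the eigenvalues of the square of its antipode $S$.

For pseudounitary $\C$, Nikshych \cite{N} showed that they are the ratios $m_jm_l/m_im_k$, where $m_i$ is the Frobenius-Perron dimension of $M_i$. Etingof (\cite{E}, Theorem 3.6) solved the problem for all $\C$ and $\M$. The eigenvalues are then
$$
\pm\sqrt{\frac{\nu_j\nu_l}{\nu_i\nu_k}},
$$
where $\nu_i$ is the M\"uger squared norm of $M_i$, and the multiplicities are read off from the pivotalizations $\widetilde{\C}$, $\widetilde{\M}$. This generality is really needed, since Lin and Zheng \cite{LZ} have recently constructed a fusion category with no pivotal structure.

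The proof in \cite{E} builds on Schaumann's theory of module traces \cite{Sch} and has four steps. One constructs a module trace on $\widetilde{\M}$. One deduces that the pivotal element of the larger weak Hopf algebra $\widetilde{H}$ of the pair $(\widetilde{\C},\widetilde{\M})$ is a trivial grouplike element. One diagonalizes $S^2$ on $\widetilde{H}$. Finally, one transfers the answer to $H$; the details of this step are left to the reader.

The purpose of this note is to replace these steps by one identity, Proposition \ref{key}. The idea is to let the Morita context $\D\supset\C\oplus\M$ act on itself. In this representation the objects $M_i$ act too, and a morphism $f:M_j\to X\otimes M_i$ plays two roles: it is a vector in the space attached to $X$, and it induces a linear map between the spaces attached to $M_j$ and $X\otimes M_i$. That map sends $\mathrm{id}_{M_j}$ to $f\otimes\mathrm{id}_{M_i}$. Each of these identity morphisms spans a one-dimensional graded piece, so the operator implementing $S^2$ can only rescale them, and this determines its action on $f$.

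The ingredients are known. The regular representation is Hayashi's canonical functor \cite{H}, used for spherical categories by Pfeiffer \cite{P}. The operator $T$ below and the relation $T^2=1$ come from \cite{ENO}, Subsection 3.1; it is the pivotal operator of Bartlett \cite{B}. Evaluating on an identity morphism is the argument of the Yoneda lemma. The closest precursor of Proposition \ref{key} is the remark that a pivotal structure is always matched to the regular module (\cite{E}, Example 2.7(2)). We use none of the lemmas of \cite{E} or \cite{Sch}. Apart from the constructions needed to state the theorem (those of $H$, $\D$ and the pivotalization), we quote only the fact that tensor functors preserve duals. The non-semisimple results of \cite{E} are not considered here.

Section 2 fixes notation and proves the identity. Section 3 deduces the theorem and then discusses a misprint in its original statement.

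\section{Double duals in the regular representation}

We follow the conventions of \cite{EGNO} and suppress associativity and unit isomorphisms. The right trace of a morphism $u:Y^{**}\to Y$ is
$$
\Tr^R(u):=\ev_Y\circ(1\otimes u)\circ\coev_{Y^*}\in\End(\one).
$$

\subsection{Tensor functors to bigraded spaces}

For a finite set $P$, let $\B_P$ be the category of finite dimensional $\kk^P$-bimodules, i.e., of bigraded spaces $V=\oplus_{p,q\in P}V_{pq}$. We have
$$
(V\otimes W)_{ps}=\oplus_q V_{pq}\otimes_\kk W_{qs},\qquad
\one=\oplus_q\kk 1_q,\qquad (V^*)_{qp}=(V_{pq})^*,
$$
with $\ev(\phi\otimes v)=\phi(v)1_q$ for $v\in V_{pq}$, $\phi\in (V_{pq})^*$. We identify $V^{**}$ with $V$ as in linear algebra. The map $\coev_{V^*}$ sends $1_q$ to $\sum_\alpha v^\alpha\otimes v_\alpha$, where $v_\alpha$ is a homogeneous basis of the column $V_{\bullet q}:=\oplus_pV_{pq}$ and $v^\alpha$ is the dual basis. Hence for $u:V\to V$ we have
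\begin{equation}\label{column}
\Tr^R(u)\,1_q=\Tr(u|_{V_{\bullet q}})\,1_q.
\end{equation}

Let $\N$ be a semisimple module category over a multifusion category, with simple objects $L_p$, $p\in P$. It defines a tensor functor $\Phi=\Phi_\N$ with values in $\B_P$:
$$
\Phi(Y)_{pq}:=\Hom(L_p,Y\otimes L_q).
$$
Morphisms act by composition, and $\Phi(Y)\otimes\Phi(Z)$ is identified with $\Phi(Y\otimes Z)$ by
\begin{equation}\label{product}
v\otimes w=(1_Y\otimes w)\circ v,\qquad v\in\Phi(Y)_{pq},\ w\in\Phi(Z)_{qs}.
\end{equation}

As for any tensor functor, there is a unique isomorphism $\Phi(Y^*)\cong\Phi(Y)^*$ respecting evaluation and coevaluation, and it is natural and monoidal in $Y$ (\cite{NS}, Lemma 1.1). Using it twice, we identify $\Phi(Y^{**})=\Phi(Y)^{**}=\Phi(Y)$. Thus any isomorphism $a:Y\to Y^{**}$ gives an \emph{automorphism} $\Phi(a)$ of the bigraded space $\Phi(Y)$. For any morphism $f$ and any isomorphism $b:Z\to Z^{**}$, the properties just listed give
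\begin{equation}\label{rules}
\begin{gathered}
\Phi(f^{**})=\Phi(f),\qquad \Phi(a\otimes b)=\Phi(a)\otimes\Phi(b),\\
\Phi(\Tr^R(a^{-1}))=\Tr^R(\Phi(a)^{-1}).
\end{gathered}
\end{equation}

\subsection{The weak Hopf algebra}

Put $F:=\Phi_\M:\C\to\B_I$. By definition (\cite{EGNO}, Subsection 7.23), an element $h\in H$ is a family of linear operators $h_X$ on $F(X)$, natural in $X\in\C$ and not required to preserve the bigrading. Since $\C$ is semisimple,
\begin{equation}\label{blocks}
H=\oplus_{r\in J}\End_\kk F(X_r).
\end{equation}
The antipode is defined by letting $S(h)_X$ be the transpose of the operator $h_{X^*}$ on $F(X^*)=F(X)^*$.\footnote{Reversing the coproduct replaces $S$ by $S^{-1}$. This does not matter, as the roots of the polynomial in Theorem \ref{main} are permuted by inversion.}
So $S^2(h)_X=h_{X^{**}}$, and by naturality of $h$,
\begin{equation}\label{conj}
S^2(h)_X=F(a)\,h_X\,F(a)^{-1}
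\end{equation}
for every isomorphism $a:X\to X^{**}$. Our task is therefore to diagonalize $F(a)$.

\subsection{Computation of $F(a)$}

Let $\D:=\C_{\C\oplus\M}^{*\mathrm{op}}$ be the Morita context of $\M$. It is a multifusion category (\cite{ENO}, Theorem 2.18) whose unit is a sum of two simple objects $\one_1,\one_2$. Among its components $\D_{st}=\one_s\otimes\D\otimes\one_t$ are $\D_{11}=\C$ and $\D_{12}=\M$, and the action of $\C$ on $\M$ is the tensor product of $\D$.

\begin{proposition}\label{key}
Let $X\in\C$, and let $a:X\to X^{**}$ and $b_i:M_i\to M_i^{**}$, $i\in I$, be arbitrary isomorphisms in $\D$. Let $m_i$ be the scalar by which $\Tr^R(b_i^{-1})$ acts on $\one_2$. Define an operator $T$ on $F(X)_{ji}=\Hom(M_j,X\otimes M_i)$ by
\begin{equation}\label{defT}
(a\otimes b_i)\circ Tf=f^{**}\circ b_j.
\end{equation}
Then the $m_i$ are nonzero, and
$$
F(a)\,Tf=\frac{m_i}{m_j}\,f,\qquad f\in F(X)_{ji}.
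$$
\end{proposition}

\begin{proof}
Let $E:=\Phi_\D$ be the tensor functor given by the action of $\D$ on itself. Label the simple objects $L_p$ of $\D$ so that $L_i=M_i$ for $i\in I$ and $L_0=\one_2$. As a $\C$-module category, $\M$ is a direct summand of $\D$. So $F(X)$ is the $I\times I$ block of $E(X)$, and $E(a)$ restricts to $F(a)$ on it.

The column $E(M_i)_{\bullet 0}=\oplus_p\Hom(L_p,M_i)$ is the line spanned by $e_i:=\mathrm{id}_{M_i}$. By \eqref{rules} and \eqref{column}, the trace of $E(b_i)^{-1}$ on this line is $m_i$. Hence $m_i\ne0$ and
$$
E(b_i)e_i=m_i^{-1}e_i.
$$
Also, for every $f:M_j\to X\otimes M_i$ we have
$$
E(f)e_j=f\otimes e_i,
$$
since by \eqref{product} both sides are $f$, viewed as an element of $E(X\otimes M_i)_{j0}$. Now apply $E$ to \eqref{defT} and evaluate on $e_j$. By \eqref{rules} and the last two formulas, we get
$$
(F(a)\,Tf)\otimes m_i^{-1}e_i=m_j^{-1}f\otimes e_i,
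$$
which is the required identity.
\end{proof}

\section{The characteristic polynomial of $S^2$}

\subsection{The pivotalization}

We recall the objects in terms of which the answer is stated (\cite{EGNO}, Subsection 7.21; for Morita contexts see also \cite{C+}, Subsection 5.2). Let $\iota:\mathrm{Id}\to(-)^{****}$ be the canonical isomorphism of tensor functors on $\D$. The pivotalization $\widetilde{\D}$ consists of pairs $(Y,c)$, where $c:Y\to Y^{**}$ satisfies $c^{**}\circ c=\iota_Y$. A morphism $(Y,c)\to(Y',c')$ is a morphism $f:Y\to Y'$ with $c'\circ f=f^{**}\circ c$, and the tensor product is taken componentwise. This is a spherical multifusion category, in which $(Y,c)$ has dimension $\Tr^R(c^{-1})$. A simple object $L$ of $\D$ has two lifts $(L,\pm c)$, whose dimensions are the two square roots of the squared norm $|L|^2$.

Denote the lifts of $X_r$ and $M_i$ by
$$
X_r^\pm=(X_r,\pm a_r),\qquad M_i^\pm=(M_i,\pm b_i).
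$$
They are the simple objects of $\widetilde{\C}=\widetilde{\D}_{11}$ and $\widetilde{\M}=\widetilde{\D}_{12}$. Set $\nu_i:=|M_i|^2$ and $\sqrt{\nu_i}:=m_i=\dim M_i^+$. For $\kk=\mathbb{C}$ the squared norms are positive, and in \cite{E} the sign $+$ is given to the lift of positive dimension. Our argument works for any $\kk$ as above and any assignment of signs.

\subsection{The formula}

Put $N_{ri}^{j\pm}:=\dim\Hom(X_r^+\otimes M_i^+,M_j^\pm)$, and
$$
n_{ijkl}^\pm:=\sum_{r\in J}\bigl(N_{ri}^{j+}N_{rl}^{k\pm}+N_{ri}^{j-}N_{rl}^{k\mp}\bigr),\qquad
\lambda_{ijkl}:=\frac{m_jm_l}{m_im_k}=\sqrt{\frac{\nu_j\nu_l}{\nu_i\nu_k}}.
$$

\begin{theorem}[\cite{E}, Theorem 3.6]\label{main}
The operator $S^2$ on $H$ is diagonalizable, with characteristic polynomial
$$
\chi(z)=\prod_{i,j,k,l\in I}(z-\lambda_{ijkl})^{n_{ijkl}^+}(z+\lambda_{ijkl})^{n_{ijkl}^-}.
$$
\end{theorem}

\begin{proof}
Take $X=X_r$ and $a=a_r$ in Proposition \ref{key}. Writing $c=a_r\otimes b_i$, we have by naturality of $\iota$
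$$
T^2f=(c^{**}c)^{-1}f^{****}\,b_j^{**}b_j=\iota_{X_r\otimes M_i}^{-1}\,f^{****}\,\iota_{M_j}=f.
$$
So $F(X_r)_{ji}=W_{ri}^{j+}\oplus W_{ri}^{j-}$, where $T=\pm1$ on $W_{ri}^{j\pm}$. By \eqref{defT}, the equation $Tf=\pm f$ says exactly that $f$ is a morphism $M_j^\pm\to X_r^+\otimes M_i^+$ in $\widetilde{\D}$. As $\widetilde{\D}$ is semisimple, $\dim W_{ri}^{j\pm}=N_{ri}^{j\pm}$.

By Proposition \ref{key}, $F(a_r)$ acts on $W_{ri}^{j\pm}$ by $\pm m_i/m_j$. By \eqref{blocks},
$$
H=\bigoplus_{r\in J}\ \bigoplus_{i,j,k,l\in I}\ \bigoplus_{s,t=\pm}\Hom_\kk(W_{ri}^{js},W_{rl}^{kt}).
$$
The displayed summand has dimension $N_{ri}^{js}N_{rl}^{kt}$, and by \eqref{conj} the operator $S^2$ acts on it by $(t\,m_l/m_k)(s\,m_i/m_j)^{-1}=st\,\lambda_{ijkl}$. For fixed $i,j,k,l$, the summands with $st=\pm1$ have total dimension $n_{ijkl}^\pm$.
\end{proof}

\subsection{The order of the indices}

In the May 2018 version of \cite{E}, the theorem is printed with the same $n_{ijkl}^\pm$ but with $\sqrt{\nu_j\nu_k/\nu_i\nu_l}$ in place of $\lambda_{ijkl}$. This is a misprint: formula (1) of \cite{E}, and Proposition 3.1 of \cite{E} from which the theorem is derived, both have the indices in our order. The following example, which is not needed for the proof, shows that the two orders can give different polynomials.

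\begin{example}
Let $\kk=\mathbb{C}$, $G=S_6$, and let $K\subset G$ be the cyclic group generated by $(23)(456)$. Let $\Omega$ be the set of ordered partitions $\omega=(A|B|C)$ of $\{1,\dots,6\}$ into parts of sizes $1,2,3$. Let $\D$ be the category of $G$-equivariant objects of $\B_{\Omega\sqcup G/K}$. Thus $\C$ consists of $G$-equivariant vector bundles on $\Omega\times\Omega$, and $\M$ of those on $\Omega\times G/K$, i.e., of $K$-equivariant bundles on $\Omega$.

A simple object $M_i$ is a line bundle on a $K$-orbit $O_i\subset\Omega$. Its nonzero columns have dimension $|O_i|$ and its nonzero rows have dimension $|O_i|\,|G/K|/|\Omega|=2|O_i|$, so $\nu_i=2|O_i|^2$. Hence $m_j/m_i\le6$, with equality exactly when $O_j$ is free and $O_i$ is the unique $K$-fixed point $\omega_0=(1|23|456)$.

Let $u_r$ and $v_r$ be the sums of $\dim\Hom(M_j,X_r\otimes M_i)$ over the pairs $(i,j)$ with $m_j/m_i=6$ and $m_j/m_i=1/6$, respectively. Duality on $\C$ interchanges $u$ and $v$, so $\sum_r u_r^2=\sum_r v_r^2$. The polynomial $\chi$ has $\sum_r u_rv_r$ roots of absolute value $36$, while the polynomial with the printed order of indices has $\sum_r u_r^2$ of them. The difference is $\frac12\sum_r(u_r-v_r)^2$.

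Now let $X_r$ be the trivial line bundle on the $G$-orbit
$$
R=\{(\omega,\omega'):A\subset B',\ B\subset C'\}.
$$
The point $\omega=(2|45|136)$ has a free $K$-orbit and $(\omega,\omega_0)\in R$, so $u_r>0$. On the other hand, if $(\omega_0,\omega')\in R$ then $\omega'$ is fixed by $(23)\in K$, so $v_r=0$. Therefore the two polynomials are different.
\end{example}

\end{document}
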